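# Three rolls in cyclic competition: Rayleigh–Bénard convection without a Nusselt number

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Nusselt number is the long-time average of the heat flux across a fluid layer heated from below. We prove that this average can fail to exist in Rayleigh's original model, the three-dimensional Boussinesq equations between stress-free plates, without rotation or forcing. For every Prandtl number below $(1+\sqrt5)/2$ there is an open set of Rayleigh numbers and oblique periodic cells for which the running average of the convective flux oscillates forever, by a factor that can be taken arbitrarily close to 2. This happens on an open set of initial data, which contains all sufficiently weak perturbations of the rest state in any generic direction. The cause is a rock–paper–scissors competition between three nearly parallel rolls.

## Introduction

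Since Rayleigh's paper [17], a fluid layer heated from below has been the reference model of convection. The main quantity attached to it is the Nusselt number, the long-time average of the vertical heat flux divided by the conductive flux. A large mathematical literature is devoted to bounding it (see the survey [14]).

This definition presupposes a limit that is not known to exist. Rigorous works therefore use an upper limit, as in [2], or a generalized limit [7, 20]. Birkhoff's theorem gives convergence almost everywhere for each invariant measure, but such a measure may ignore the initial states that one would actually prepare. The question is whether the average converges for typical initial data. This is a form of the ergodic hypothesis, whose role in convection is discussed in [6]. To our knowledge it has been neither proved nor disproved.

In finite dimension, a classical obstruction to convergence is an attracting heteroclinic cycle [13, 8], and such cycles have a long history in convection. In a rotating layer, the Küppers–Lortz instability [12] leads to the three-roll cycle of Busse and Heikes [4]. There the cyclic dominance comes from the rotation, and the three rolls are congruent, so they carry the same heat. Without rotation, many-mode amplitude equations were studied numerically in [5]. The closest work to ours is that of Podvigina and Ashwin [15], who found heteroclinic networks in the normal form of a $1:\sqrt2$ mode interaction between stress-free plates. Eigenvalue conditions for cycles of such a network to attract a set of positive measure are given in [16]. As far as we know, these works do not establish the divergence of the Nusselt number.

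Here we answer the question in the negative for the full Boussinesq equations. No force or heat source is available to be tuned, so we work with the shape of the periodic cell. We construct cells in which exactly three rolls are unstable, and in which these rolls compete in a non-transitive way.

Several ingredients come from earlier work. The amplitude expansion is that of Schlüter, Lortz and Busse [18]. The asymmetry between rolls is caused by the large-scale horizontal flow identified by Siggia and Zippelius [19] and analysed by Busse and Bolton [3]. Symmetry makes the cycle robust, as in [9]. To follow it we use an average Lyapunov function [11], and we split trajectories into long phases governed by invasion fitnesses and short Lotka–Volterra transitions, as Billiard and Smadi [1] do for competing mutants.

Sections 1 and 2 contain the model and the results. Section 3 treats a perturbed three-species system. Sections 4 to 6 construct the cell, compute the competition coefficients and reduce the Boussinesq equations to that system. The results are proved in Section 7, and standard facts are collected in Appendix A.

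## 1 Model

The fluid occupies $\mathbb R^2\times(0,\pi)$, with coordinates $(y,z)$, and is periodic in $y$ with respect to a lattice $\Lambda$. The velocity $u=(u_h,w)$ and the deviation $\theta$ from the conductive temperature satisfy

$$
\begin{aligned}
&\partial_tu+u\cdot\nabla u+\nabla p=P\Delta u+PR\,\theta e_3,\qquad \nabla\cdot u=0,\\
&\partial_t\theta+u\cdot\nabla\theta=\Delta\theta+w,\\
&\partial_zu_h=0,\quad w=\theta=0\quad\text{at } z=0,\pi .
\end{aligned}\tag{1.1}
$$

Here $P$ is the Prandtl number and $\pi^4R$ is the Rayleigh number. We write $\langle\cdot\rangle$ for the spatial mean, and we set the conserved quantity $\langle u_h\rangle$ equal to zero. The Nusselt number is the limit, if it exists, of

$$
\mathrm{Nu}_T=1+\frac1T\int_0^T\langle w\theta\rangle\,dt .
$$

Let $H$ be the space of square integrable fields $U=(u,\theta)$ with $\nabla\cdot u=0$, $w=0$ on the plates and $\langle u_h\rangle=0$. We give it the scalar product

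$$
(U,U')=\langle P^{-1}u\cdot\overline{u'}+R\,\theta\overline{\theta'}\rangle .
$$

Let $X^s$ consist of the fields whose extension, even in $z$ for $u_h$ and odd for $w$ and $\theta$, lies in the periodic Sobolev space $H^s$. System (1.1) reads

$$
\dot U=LU-\tfrac12B(U,U),\qquad B(U,U')=\mathbb P\,[(u\cdot\nabla)U'+(u'\cdot\nabla)U],
$$

where $\mathbb P$ is the orthogonal projection onto $H$. It is locally well posed in $X^1$.

The operator $L$ is self-adjoint. It decomposes according to a wavevector $k$ in the dual lattice $\Lambda^*$ and a vertical wavenumber $n\ge0$ (see Appendix A). When $R<108$, all its eigenvalues are negative, except possibly one eigenvalue $\sigma(k)$ for each $k\ne0$. This eigenvalue has the sign of $R-\mathcal R(|k|^2)$, where

$$
\mathcal R(q)=(1+q)^3/q .
$$

The corresponding eigenvector is the roll

$$
\varphi_k=\Big(\frac{ik}{|k|^2}\cos z,\ \sin z,\ \frac{\sin z}{1+|k|^2+\sigma(k)}\Big)e^{ik\cdot y}.\tag{1.2}
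$$

The function $\mathcal R$ is strictly convex, with minimum $27/4$ at $q=1/2$.

## 2 Results

### 2.1 Does the Nusselt number exist?

**Theorem 1.** *Let $0<P_0<(1+\sqrt5)/2$ and $1<\kappa<2$. There is an open set $\mathcal W$ of parameters $(\Lambda,R,P)$, containing points with $P=P_0$, with the following property. For each parameter in $\mathcal W$ there is a nonempty open set $\mathcal O\subset X^1$ such that every solution of (1.1) starting in $\mathcal O$ is global, is bounded in $X^1$, and satisfies*

$$
\limsup_{T\to\infty}\,(\mathrm{Nu}_T-1)>\kappa\,\liminf_{T\to\infty}\,(\mathrm{Nu}_T-1)>0 .
$$

The range of Prandtl numbers includes air and liquid metals. The divergence persists under small changes of the initial state, the cell, the Rayleigh number and the Prandtl number.

### 2.2 Is the divergence typical?

Convection usually starts from a weak disturbance of the rest state. For our parameters, such disturbances generically lead to divergence.

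**Theorem 2.** *The sets in Theorem 1 can be chosen so that the rest state has exactly three pairs of unstable modes $\varphi_{\pm k_1},\varphi_{\pm k_2},\varphi_{\pm k_3}$, and so that the following holds. If $U_0\in X^1$ satisfies $(U_0,\varphi_{k_i})\neq0$ for $i=1,2,3$, then $sU_0\in\mathcal O$ for all sufficiently small $s>0$.*

**Corollary 3.** *Fix a parameter in $\mathcal W$.*

1. *If $U_0$ is a nondegenerate Gaussian field in $X^1$, the probability that $sU_0\in\mathcal O$ tends to $1$ as $s\to0$.*
2. *For data in $\mathcal O$, the time averages of the heat flux through the lower plate and of the dissipation $\langle|\nabla u|^2\rangle$ also diverge.*
3. *For data in $\mathcal O$, the generalized limit of $\mathrm{Nu}_T$ depends on the choice of generalized limit. It takes every value between the lower and upper limits.*

**Remark.** Our cells are large and oblique, and $R$ is close to $27/4$, so $\mathrm{Nu}_T-1$ is small. Lattices with a rational Gram matrix are dense and contain rectangular sublattices, so solutions without a Nusselt number also exist in rectangular cells. We do not claim that they form an open set there. No-slip plates and larger Prandtl numbers are not covered.

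### 2.3 Where does the cycle come from?

After rescaling, the energies $x_1,x_2,x_3$ of the three rolls will approximately solve

$$
\dot x_i=x_i\big(g_i-(Gx)_i\big),\qquad
G=\begin{pmatrix}1&2&2\\2&1&2+m\\2&2-m&1\end{pmatrix},\qquad
g=(2+\vartheta,\ 4+3\vartheta,\ 1),\tag{2.1}
$$

with $m>2$ and $\vartheta>0$ small. The terms $\pm m$ come from the horizontal flow generated by rolls 2 and 3, which transfers energy to the roll of longer wavelength. Thus roll 3 displaces roll 2 although it grows more slowly. Roll 1 then displaces roll 3, and roll 2 displaces roll 1.

The convective flux is nearly proportional to $|x|=x_1+x_2+x_3$. This sum is close to $2$ when roll 1 dominates and close to $1$ when roll 3 dominates. Each of these two phases lasts much longer than the whole preceding history.

## 3 Long and short phases

Indices are taken modulo 3. System (2.1) has the equilibria $E_j=g_je_j$. The invasion fitness of type $i$ at $E_j$ is $S_{ij}=g_i-G_{ij}g_j$, so that

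$$
\begin{aligned}
S_{21}&=\vartheta,& S_{32}&=1+(m-2)(4+3\vartheta),& S_{13}&=\vartheta,\\
S_{31}&=-3-2\vartheta,& S_{12}&=-6-5\vartheta,& S_{23}&=2-m+3\vartheta .
\end{aligned}
$$

An *$\eta$-solution* is a $C^1$ function $x:[0,\infty)\to(0,\infty)^3$ such that $|x|<6$ and

$$
|\dot x_i/x_i-g_i+(Gx)_i|\le\eta,\qquad i=1,2,3 .
$$

**Lemma 3.1.** *Let $m>2$ and $0<\omega<1$. There exist $\vartheta\in(0,1/4)$, $\eta\in(0,1)$ and an open set $\mathcal D\subset(0,\infty)^3$ with the following properties.*

*(a) Every $\eta$-solution starting in $\mathcal D$ satisfies*

$$
\limsup_{T\to\infty}\frac1T\int_0^T|x|\ge2-\omega,\qquad
1-\omega\le\liminf_{T\to\infty}\frac1T\int_0^T|x|\le1+\omega .
$$

*(b) For each $M>0$ there is $r_M>0$ such that every $\eta$-solution with $|x(0)|<r_M$ and $x_1(0)+x_3(0)\le Mx_2(0)$ enters $\mathcal D$.*

*Proof.* Put $W(x)=-m\ln x_1-\ln x_2-\ln x_3$. Its derivative along (2.1) is an affine function of $x$, whose values at $E_1,E_2,E_3$ are

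$$
3+\vartheta,\qquad 2m+7+(2m+6)\vartheta,\qquad m-2-(m+3)\vartheta .
$$

Let $\lambda=\min\{1,(m-2)/2\}$. Choose $\vartheta<1/4$ so small that these three values exceed $\lambda$ and that $48m\vartheta<\lambda\omega$. Then $S_{j-1,j}<0<S_{j+1,j}$ for every $j$. Below, $C$ denotes constants that do not depend on the solution. Note that $|\dot x_i/x_i|\le C$ along $\eta$-solutions.

**Long phases.** Define the boxes

$$
K_j=\{x\in[0,\infty)^3:\ |x_j-g_j|\le(m+5)r,\ \ x_{j-1}\le r,\ \ x_{j+1}\le r\},
$$

and let $K_j^\circ$ be defined by the three strict inequalities. Fix $r$ so small that, for all $\eta<r$, the following hold for an $\eta$-solution in $K_j$:

- $x_{j-1}$ decreases;
- $\tfrac12S_{j+1,j}\le\dot x_{j+1}/x_{j+1}\le2S_{j+1,j}$;
- $\dot W\ge\lambda$;
- $x_j\ge1/2$ and $\big||x|-g_j\big|\le\omega/2$.

Since $\sum_{i\ne j}|G_{ji}|\le m+4$, the motion points inward on the faces $|x_j-g_j|=(m+5)r$. An $\eta$-solution in $K_j^\circ$ therefore leaves $K_j$ in finite time, through the face $x_{j+1}=r$.

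**Short phases.** Consider an exact solution of (2.1) starting in the compact set

$$
\Gamma_j=\{x\in K_j:\ x_{j+1}=r,\ x_{j-1}=0\}.
$$

Along it, $|x|$ is bounded above because $x\cdot Gx\ge|x|^2$. It is bounded away from zero because all $g_i$ are positive. Moreover,

$$
\frac d{dt}\big(g_j\ln x_{j+1}-g_{j+1}\ln x_j\big)=S_{j+1,j}\,x_j-S_{j,j+1}\,x_{j+1},
$$

and the right side is bounded below by a positive constant. Hence $x_j\to0$, and the solution converges to $E_{j+1}$. Once in $K_{j+1}^\circ$ it stays there, since $x_{j+2}=0$.

By compactness there is $T_0>0$ such that, for every $j$, all these solutions lie in $K_{j+1}^\circ$ at time $T_0$. Gronwall's lemma gives $\eta_1\in(0,r)$ such that any $\eta_1$-solution starting within distance $\eta_1$ of $\Gamma_j$ also lies in $K^\circ_{j+1}$ at time $T_0$.

**(a)** Let $\eta\le\eta_1$, and let $\mathcal D$ be the set of positive $x\in K_2^\circ$ with $x_1<r_*$. An $\eta$-solution starting in $\mathcal D$ leaves $K_2$ at a time $t_0$. By taking $r_*$ small we can make $W(x(t_0))$ larger than any prescribed constant $v_*$.

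Suppose that the solution leaves $K_j$ at time $t_n$, with $v_n:=W(x(t_n))\ge v_*$. At that time $x_j$ and $x_{j+1}$ are bounded above and below, so

$$
-\ln x_{j-1}(t_n)\ge v_n/m-C .
$$

For $v_*$ large, the solution is thus within $\eta_1$ of $\Gamma_j$. At time $t_n+T_0$ it lies in $K_{j+1}^\circ$, and the same bound on $x_{j-1}$ holds with a larger $C$.

The type $j-1=j+2$ is now the invader. The solution leaves $K_{j+1}$ at a time $t_{n+1}=t_n+T_0+\ell_n$, where

$$
\ell_n\ge\frac{v_n/m-C}{2S_{j+2,j+1}},\qquad
v_{n+1}\ge v_n-C+\lambda\ell_n\ge v_n+\frac\lambda2(t_{n+1}-t_n).
$$

The last inequality holds when $v_*$ is large. The argument can therefore be repeated indefinitely, and $v_n\ge v_*+\lambda(t_n-t_0)/2$. Taking also $v_*\ge mC$, we obtain

$$
\ell_n\ge\frac{\lambda\,(t_n-t_0)}{4mS_{j+2,j+1}} .\tag{3.1}
$$

In particular $t_n$ grows at least geometrically. The time spent outside the boxes before time $T$ is then $O(\ln T)$, which gives the lower bound on the lower limit.

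When the box $K_{j+1}$ is $K_1$ or $K_3$, the fitness in (3.1) equals $\vartheta$. Hence $\ell_n/t_{n+1}\ge1-4m\vartheta/\lambda-o(1)$. The average of $|x|$ over $[0,t_{n+1}]$ then differs from $g_{j+1}$ by at most

$$
\omega/2+24m\vartheta/\lambda+o(1).
$$

This is less than $\omega$ for large $n$. Since $g_1>2$ and $g_3=1$, part (a) follows.

**(b)** Choose $r'>0$ small and reduce $\eta$ so that, when $|x|\le r'$, all the rates $\dot x_i/x_i$ lie in $[1/2,6]$, and that of $x_2$ exceeds the other two by at least $1$. The solution reaches $|x|=r'$ at a time $t'\ge\frac16\ln(r'/r_M)$. At that time $x_1+x_3\le Mr'e^{-t'}$.

The exact solution starting at $r'e_2$ lies in $K_2^\circ$ at some time $T_1$. Reduce $\eta$ once more, in terms of $r'$ and $T_1$ only. For $r_M$ small, Gronwall's lemma gives $x(t'+T_1)\in K_2^\circ$, and $x_1(t'+T_1)\le Mr'e^{CT_1-t'}<r_*$. ∎

## 4 Choice of the cell

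**Definition 4.1.** A *critical cell* is a pair $(\Lambda,R)$ with $R<108$, together with $k_1,k_2,k_3\in\Lambda^*$, such that:

1. $\mathcal R(|k_i|^2)=R$ and $|k_i|^2\ne1/2$ for $i=1,2,3$;
2. $\mathcal R(|k|^2)>R$ for every nonzero $k\in\Lambda^*$ other than $\pm k_1,\pm k_2,\pm k_3$;
3. the $k_i$ are pairwise non-parallel and lie in three different classes modulo $2\Lambda^*$.

Put $k_c=(0,1/\sqrt2)$.

**Lemma 4.2.** *Let $\beta\in(0,1)$ be irrational. There is a sequence of critical cells along which $k_1,k_2,k_3\to k_c$ and*

$$
|k_1|=|k_2|,\qquad
\frac{|k_2|^2-|k_3|^2}{|k_2-k_3|^2}=\beta,\qquad
\frac{|k_1|^2-|k_3|^2}{|k_1-k_3|^2}\to0 .
$$

*Proof.* For small $\delta>0$, strict convexity gives unique numbers $a<1/2<b$, continuous in $\delta$, with $b-a=\beta\delta^2$ and $\mathcal R(a)=\mathcal R(b)$. Let $R$ be this common value. Condition 2 says that the annulus $a\le|k|^2\le b$ contains no lattice point other than the $\pm k_i$.

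Fix an integer $J\ge2$. Put $\xi=(\beta-1)/2\in(-1/2,0)$ and $\zeta=(a-\xi^2\delta^2)^{1/2}$. Let $\Lambda^*$ be generated by

$$
d=(\delta,0),\qquad f=(\xi\delta,\zeta)/J .
$$

Set $k_3=Jf$ and $k_2=Jf+d$. Then $|k_3|^2=a$ and $|k_2|^2=a+(2\xi+1)\delta^2=b$.

By symmetry it suffices to examine the rows $jf+\mathbb Zd$ with $j\ge0$. For small $\delta$, the rows $j>J$ lie outside the annulus. Row $J$ meets it only at $k_2$ and $k_3$, because $|\xi+n|>\xi+1$ for all integers $n\ne0,1$.

For $0\le j<J$, put $\nu_j=((1-j^2/J^2)/2)^{1/2}$. If a point of row $j$ lies in the annulus, its first coordinate is $\pm\nu_j+O(\delta^2)$. Hence

$$
\operatorname{dist}\big(\pm\nu_j/\delta-j\xi/J,\ \mathbb Z\big)=O(\delta).\tag{4.1}
$$

For each sign there is at most one such point.

For every large integer $N$, the intermediate value theorem gives $\delta=\delta_N\sim\nu_{J-1}/N$ such that $k_1=(J-1)f+Nd$ satisfies $|k_1|^2=b$. This point accounts for the case $(j,\pm)=(J-1,+)$ of (4.1). Setting $\alpha_j=\nu_j/\nu_{J-1}$, we find

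$$
\pm\frac{\nu_j}{\delta_N}-\frac{j\xi}J=\pm\alpha_jN+\big(\pm\alpha_j(J-1)-j\big)\frac\xi J+O(1/N).\tag{4.2}
$$

Consider any other case $(j,\pm)$. The coefficient $\pm\alpha_j(J-1)-j$ is nonzero, because $j/\nu_j$ is strictly increasing in $j$.

- If $\alpha_j$ is rational, the main term of (4.2) takes finitely many values modulo 1. They are all irrational, so (4.1) fails for large $N$.
- If $\alpha_j$ is irrational, Weyl's theorem shows that the main term lies within $1/(8J)$ of an integer only for a set of $N$ of density $1/(4J)$.

There are fewer than $2J$ cases. Thus, for infinitely many $N$, the annulus contains only the points $\pm k_i$.

In the basis $(f,d)$ the three vectors are $(J-1,N)$, $(J,1)$ and $(J,0)$, which are distinct modulo 2. As $N\to\infty$, the non-parallel vectors $k_2$ and $k_3$ tend to $k_c$, while

$$
k_1\to\Big(\nu_{J-1},\ \frac{J-1}{J\sqrt2}\Big).
$$

This limit is not parallel to $k_c$, and it tends to $k_c$ as $J\to\infty$. We conclude by letting $J\to\infty$ and taking $N$ large enough for each $J$. ∎

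We now allow parameters close to those of a critical cell. The vectors $k_i$ follow the deformation of the lattice, and we write $\sigma_i=\sigma(k_i)$. Let $\Pi$ be the orthogonal projection onto the space of fields

$$
Z=\sum_{i=1}^3\big(A_i\varphi_{k_i}+\overline{A_i}\varphi_{-k_i}\big),\qquad A_i\in\mathbb C,
$$

and let $Q=I-\Pi$. In a small neighbourhood of the critical parameters, $L\le-\gamma$ on $QH$ for a fixed $\gamma>0$.

**Lemma 4.3.** *For each $i$ there is an isometric involution $\iota_i$, commuting with $L$ and preserving $B$, which changes the sign of $A_i$ and fixes the other two amplitudes. Moreover, $\Pi B(Z,Z)=0$.*

*Proof.* The reflection

$$
(u_h,w,\theta)(y,z)\mapsto(u_h,-w,-\theta)(y,\pi-z)
$$

is a symmetry of (1.1) that maps $Z$ to $-Z$. It therefore fixes $B(Z,Z)$, which gives $\Pi B(Z,Z)=0$.

A translation by an element of $\frac12\Lambda$ multiplies $\varphi_k$ by $\chi(k)=\pm1$, and every character $\chi$ of $\Lambda^*/2\Lambda^*$ arises in this way. Three distinct points of $(\mathbb Z/2)^2$ are affinely independent. Hence the functions $\pm\chi$ take every combination of signs at $k_1,k_2,k_3$. ∎

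## 5 Competition between rolls

Define $h(Z)=\frac12L^{-1}B(Z,Z)$. By Lemma 4.3, the coordinate of $\Pi B(Z,h(Z))$ along $\varphi_{k_i}$ is odd in $A_i$ and even in the other amplitudes. By translation invariance, each of its monomials has total wavevector $k_i$. This coordinate is therefore of the form

$$
A_i\sum_{j=1}^3c_{ij}|A_j|^2 .\tag{5.1}
$$

To express the coefficients, put $V_{k,l}=L^{-1}B(\varphi_k,\varphi_l)$. Let $D(k;l,l')$ be the coordinate of $B(\varphi_k,V_{l,l'})$ along $\varphi_{k+l+l'}$. For $k=k_i$ and $l=k_j$ with $j\ne i$,

$$
\begin{aligned}
c_{ii}&=D(k;k,-k)+\tfrac12D(-k;k,k),\\
c_{ij}&=D(k;l,-l)+D(l;k,-l)+D(-l;k,l).
\end{aligned}\tag{5.2}
$$

These coefficients depend continuously on the parameters.

**Lemma 5.1.** *Fix $P$, and put $c_0=P/(2(1+P))$. Along the sequence of Lemma 4.2, $c_{ij}/c_0\to G_{ij}$, where $G$ is the matrix in (2.1) with*

$$
m=2\beta(1+P)/P^2 .
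$$

*Proof.* At a critical cell all the $\sigma_i$ vanish. For critical wavevectors $k,l$, write $a=|k|^2$, $b=|l|^2$ and $\mu=k\cdot l$. Let $u_l$ be the velocity part of $\varphi_l$. From (1.2),

$$
(u_l\cdot\nabla)\varphi_k=\frac{e^{i(k+l)\cdot y}}2\left(\frac{ik}a\Big[\Big(1-\frac\mu b\Big)\cos2z-\Big(1+\frac\mu b\Big)\Big],\ \Big(1-\frac\mu b\Big)\sin2z,\ \Big(1-\frac\mu b\Big)\frac{\sin2z}{1+a}\right).\tag{5.3}
$$

Also $(\varphi_k,\varphi_k)=(1+a)(1+P^{-1})/(2a)$. We now take $k=k_i$ and $l=k_j$, so that $a,b\to1/2$ and $R\to27/4$.

**The sum of the wavevectors.** For $l=k$, the field (5.3) is a gradient, so $V_{k,k}=0$. The operator $L$ is uniformly invertible on the modes with $n\in\{0,2\}$ and wavevector near $2k_c$. By continuity $V_{k,l}\to0$, and so $D(-l;k,l)\to0$.

**The mean temperature.** For the pair $(l,-l)$, the velocity terms add up to a gradient. Thus $V_{l,-l}$ is the pure temperature field $-\sin2z/(2(1+b))$. Since $\langle-\sin^2z\cos2z\rangle=1/4$,

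$$
D(k;l,-l)=\frac{R}{4(1+a)(1+b)(\varphi_k,\varphi_k)}\longrightarrow\frac{3/4}{(3/2)(1+P^{-1})}=c_0 .\tag{5.4}
$$

In particular $c_{ii}\to c_0$.

**The difference of the wavevectors.** Let $i\ne j$ and $p=k-l$. By Lemma 4.2, the ratio $(b-a)/|p|^2$ has a limit $\beta_{ij}$. Here $\beta_{32}=\beta$, $\beta_{23}=-\beta$, and the other four limits are zero.

Apply (5.3) to the pairs $(k,-l)$ and $(-l,k)$ and add the results. The sum has a part with $n=2$ and a part with $n=0$.

In the part with $n=2$, the horizontal velocity is $O(|p|)$. The vertical velocity is a bounded multiple of $\sin2z\,e^{ip\cdot y}e_3$, which differs from a gradient by $O(|p|)$. The temperature is $(4/3+o(1))\sin2z\,e^{ip\cdot y}$. On these modes $L^{-1}$ is uniformly bounded, and $L$ acts on the temperature field $\sin2z\,e^{ip\cdot y}$ as multiplication by $-4$, up to an error $O(|p|)$.

The corresponding part of $V_{k,-l}$ is therefore the temperature field $-\frac13\sin2z\,e^{ip\cdot y}$, up to $o(1)$. By the computation in (5.4), it contributes $c_0+o(1)$ to $D(l;k,-l)$.

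The part with $n=0$ is the horizontal velocity

$$
-\frac i2\Big(\frac ka-\frac lb-\frac{\mu\,p}{ab}\Big)e^{ip\cdot y}.
$$

Let $e$ be a horizontal unit vector orthogonal to $p$, so that $k\cdot e=l\cdot e$. The projection $\mathbb P$ keeps the component along $e$, on which $L$ acts as $-P|p|^2$. The corresponding part of $V_{k,-l}$ is $v\,e^{ip\cdot y}$, where

$$
v=\frac{i\,(k\cdot e)(b-a)}{2ab\,P|p|^2}\,e=O(1).
$$

Its advection by $u_l$ is $O(|p|)$. In turn, it advects $\varphi_l$ according to

$$
(v\,e^{ip\cdot y}\cdot\nabla)\varphi_l=-\frac{(k\cdot e)^2(b-a)}{2ab\,P|p|^2}\,e^{ip\cdot y}\varphi_l .
$$

Since $2k\cdot p=|p|^2+a-b=O(|p|^2)$, we have $(k\cdot e)^2\to1/2$. Moreover $e^{ip\cdot y}\varphi_l=\varphi_k+o(1)$. This part therefore contributes $-\beta_{ij}/P+o(1)$.

Summing the terms in (5.2) gives $c_{ij}\to2c_0-\beta_{ij}/P$. Dividing by $c_0$ proves the lemma. ∎

One can obtain $m>2$ with $\beta<1$ exactly when $P^2<1+P$. This is the origin of the restriction on $P_0$.

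## 6 Reduction to three species

The amplitudes become exponentially small in turn, so the error in the equation for $A_i$ must be small relative to $|A_i|$. We obtain this from the symmetries $\iota_i$.

Fix $P_0$, $m>2$, $\vartheta\in(0,1/4)$ and $\eta\in(0,1)$. Put $c_0=P_0/(2(1+P_0))$. For $\varepsilon>0$, set $\rho=\sqrt\varepsilon$, decompose

$$
U=Z+h(Z)+Y,\qquad Z=\Pi U,
$$

and define $x_i=c_0|A_i|^2/\varepsilon$.

For any field $U'$, write $U'^{(i)}=(U'-\iota_iU')/2$ for its odd part under $\iota_i$. On $QH$ we use the norms $\|Y\|_s=\|(-L)^{s/2}Y\|_H$ for $s=0,1,2$, which are equivalent to the Sobolev norms. Consider the open subset of $X^1$

$$
\mathcal C=\big\{\,|x|<6,\quad \|Y\|_1<\rho^{5/2},\quad \|Y^{(i)}\|_1<\rho^{3/2}|A_i|\ \text{ for } i=1,2,3\,\big\}.
$$

**Lemma 6.1.** *Suppose that a critical cell satisfies $|c_{ij}/c_0-G_{ij}|<\eta/18$ for all $i,j$, at $P=P_0$. There are a neighbourhood $\mathcal N$ of its parameters and $\varepsilon_0>0$ such that the following holds. Let the parameters lie in $\mathcal N$ and satisfy*

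$$
|\sigma_i/\varepsilon-g_i|<\eta/3,\qquad i=1,2,3,\tag{6.1}
$$

*for some $\varepsilon\in(0,\varepsilon_0)$. Then every solution starting in $\mathcal C$ is global and remains in $\mathcal C$. In the time $\tau=2\varepsilon t$, its vector $x$ is an $\eta$-solution.*

*Proof.* Choose $\mathcal N$ so that the bound on $c_{ij}$ and the spectral gap persist. All constants below are uniform on $\mathcal N$ and independent of $\varepsilon$. Write $h=h(Z)$ and

$$
F=B(Z,h)+F_1,\qquad F_1=\tfrac12B(h,h)+B(Z+h,Y)+\tfrac12B(Y,Y).
$$

The equations become

$$
\dot Z=LZ-\Pi F,\qquad \dot Y=LY-QF-L^{-1}B(Z,\dot Z).\tag{6.2}
$$

We work up to the first exit time from $\mathcal C$. On this interval,

$$
Z=O(\rho),\qquad h=O(\rho^2),\qquad Z^{(i)}=O(|A_i|),\qquad h^{(i)}=O(\rho|A_i|)
$$

in $X^2$. The odd part of a bilinear term is a sum of two terms, each with one odd and one even argument. The bounds (A.1) therefore give

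$$
\|F\|_0\le C(\rho^3+\rho\|Y\|_2),\qquad
\|F^{(i)}\|_0\le C(\rho^2|A_i|+\rho\|Y^{(i)}\|_2),\tag{6.3}
$$

and

$$
\|\Pi F_1^{(i)}\|_0\le C\big(\rho^3|A_i|+|A_i|\,\|Y\|_1+\rho\|Y^{(i)}\|_1\big)\le C\rho^{5/2}|A_i| .
$$

The coordinate of $F_1$ along $\varphi_{k_i}$ equals that of $F_1^{(i)}$. Together with (5.1), this yields

$$
\dot A_i=A_i\Big(\sigma_i-\sum_jc_{ij}|A_j|^2\Big)+O(\rho^{5/2}|A_i|).\tag{6.4}
$$

In particular $|\dot A_i|\le C\rho^2|A_i|$, so no amplitude vanishes in finite time. Furthermore,

$$
\frac1{x_i}\frac{dx_i}{d\tau}=\frac{\sigma_i}\varepsilon-\sum_j\frac{\operatorname{Re}c_{ij}}{c_0}x_j+O(\rho^{1/2}).
$$

For small $\varepsilon_0$, the right side is within $\eta$ of $g_i-(Gx)_i$. Since $x\cdot Gx\ge|x|^2$, we get $d|x|/d\tau\le|x|(g_2+\eta-|x|)$. This is negative at $|x|=6$.

It remains to control $Y$. The last term of (6.2) is $O(\rho^4)$, and its odd part is $O(\rho^3|A_i|)$. Take the scalar product of the equation for $Y$ with $-LY$, and that of its odd part with $-LY^{(i)}$. By (6.3), Young's inequality and the spectral gap, for small $\rho$ we have

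$$
\frac d{dt}\|Y\|_1^2\le-\gamma\|Y\|_1^2+C\rho^6,\qquad
\frac d{dt}\|Y^{(i)}\|_1^2\le-\gamma\|Y^{(i)}\|_1^2+C\rho^4|A_i|^2 .
$$

The first derivative is negative when $\|Y\|_1^2=\rho^5$. When $\|Y^{(i)}\|_1^2=\rho^3|A_i|^2$, the second inequality and (6.4) give

$$
\frac d{dt}\big(\|Y^{(i)}\|_1^2-\rho^3|A_i|^2\big)\le(-\gamma\rho^3+C\rho^4)|A_i|^2<0 .
$$

Thus none of the inequalities defining $\mathcal C$ can become an equality. The solution remains bounded in $X^1$ and is therefore global. ∎

## 7 Proofs of the main results

*Proof of Theorems 1 and 2.* Choose an irrational $\beta$ with $P_0^2/(1+P_0)<\beta<1$. Then $m=2\beta(1+P_0)/P_0^2$ exceeds 2. Choose $\omega\in(0,1/2)$ with $2-2\omega>\kappa(1+2\omega)$, and take $\vartheta,\eta,\mathcal D$ from Lemma 3.1.

**The parameters.** Lemmas 4.2 and 5.1 provide a critical cell satisfying the hypothesis of Lemma 6.1. We take it far enough along the sequence, and take $\mathcal N$ open and small enough, that on $\mathcal N$

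$$
\Big|\frac1{1+|k_i|^2+\sigma_i}-\frac23\Big|<\frac\omega{18},\qquad i=1,2,3 .\tag{7.1}
$$

Let $\mathcal W$ be the set of parameters in $\mathcal N$ that satisfy (6.1) for some $\varepsilon\in(0,\varepsilon_0)$. This set is open.

A quadratic form on $\mathbb R^2$ can take arbitrary values at three pairwise non-parallel vectors. Hence a linear deformation of the lattice varies $|k_1|^2,|k_2|^2,|k_3|^2$ independently. By (A.2), each $\sigma_i$ has a nonzero derivative with respect to $|k_i|^2$ at the critical cell. Keeping $R$ and $P=P_0$ fixed, we can therefore achieve $(\sigma_1,\sigma_2,\sigma_3)=\varepsilon g$ for every small $\varepsilon$. So $\mathcal W$ contains points with $P=P_0$.

For parameters in $\mathcal W$ the three $\sigma_i$ are positive, and the rest of the spectrum is negative.

**The initial data.** Fix a parameter in $\mathcal W$ and a corresponding $\varepsilon$. Let $\mathcal O$ be the set of data whose solution reaches the open set $\{U\in\mathcal C:\ x\in\mathcal D\}$. By continuous dependence, $\mathcal O$ is open. By Lemma 6.1, solutions starting in $\mathcal O$ are global and bounded.

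On $\mathcal C$, formula (1.2) gives

$$
\langle w\theta\rangle=\sum_i\frac{|A_i|^2}{1+|k_i|^2+\sigma_i}+O(\rho^3).
$$

By (7.1), if $\varepsilon_0$ was chosen small enough,

$$
\Big|\frac{3c_0}{2\varepsilon}\langle w\theta\rangle-|x|\Big|\le\omega .
$$

Upper and lower time averages are unaffected by a shift or a rescaling of time. Lemma 3.1(a) therefore shows that $\frac{3c_0}{2\varepsilon}(\mathrm{Nu}_T-1)$ has upper limit at least $2-2\omega$ and lower limit in $[1-2\omega,1+2\omega]$. This is the inequality of Theorem 1.

**Weak perturbations.** Let $U_0$ have nonzero amplitudes $A_1^0,A_2^0,A_3^0$. Choose $T$ such that

$$
e^{-\gamma T}\|QU_0\|_1<\rho^{3/2}\min_i|A_i^0| .
$$

As $s\to0$, the solution starting at $sU_0$ satisfies $U(T)=se^{TL}U_0+O(s^2)$ in $X^1$. Consequently

$$
A_i(T)=se^{\sigma_iT}A_i^0+O(s^2),\qquad
\|Y(T)\|_1\le se^{-\gamma T}\|QU_0\|_1+O(s^2).
$$

For small $s$ we thus have $U(T)\in\mathcal C$. Moreover, at that time $x$ tends to zero with $s$, while $(x_1+x_3)/x_2$ stays bounded. Lemmas 6.1 and 3.1(b) show that $sU_0\in\mathcal O$. This proves Theorem 2, and also shows that $\mathcal O$ is nonempty. ∎

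*Proof of Corollary 3.* A nondegenerate Gaussian field almost surely has three nonzero amplitudes. Part 1 follows from Theorem 2 by dominated convergence.

For part 2, let $\bar\theta$ be the horizontal mean of $\theta$. Testing (1.1) against $1-z/\pi$ and against $u$ gives

$$
1-\partial_z\bar\theta|_{z=0}=1+\langle w\theta\rangle+\frac d{dt}\langle(\pi-z)\theta\rangle,\qquad
\langle|\nabla u|^2\rangle=R\langle w\theta\rangle-\frac1{2P}\frac d{dt}\langle|u|^2\rangle .
$$

The solution is bounded, so the time derivatives contribute $O(1/T)$ to the averages.

For part 3, recall that a generalized limit is a positive linear functional on bounded functions of $T$ that extends the ordinary limit. Since $\mathrm{Nu}_T$ is continuous in $T$, every value between its lower and upper limits is the limit along some sequence $T_n\to\infty$. Taking the limit of $\phi(T_n)$ along a free ultrafilter, for each bounded function $\phi$, defines a generalized limit with that value. ∎

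## Appendix A. Technical results

**Well-posedness.** After extension to the three-dimensional torus, the Sobolev embeddings $H^1\subset L^6$, $H^{1/2}\subset L^3$ and $H^2\subset L^\infty$ give

$$
\|B(U,U')\|_0\le C\|U\|_1\|U'\|_2,\qquad
\|\Pi B(U,U')\|_0\le C\|B(U,U')\|_{H^{-1/2}}\le C\|U\|_1\|U'\|_1 .\tag{A.1}
$$

The constants are locally uniform in the parameters.

The operator $L$ is a bounded perturbation of $(P\Delta,\Delta)$, and $B$ is a bounded bilinear map from $X^1\times X^1$ to $H^{-1/2}$. The theory of semilinear parabolic equations [10, Chapter 3] therefore applies. Each datum in $X^1$ has a unique maximal solution, which is smooth for $t>0$ and is global if its $X^1$ norm stays bounded. The solution map at a fixed time is smooth on its open domain, and its derivative at $0$ is $e^{tL}$.

**The spectrum.** For $k\ne0$ and $n\ge1$, put $q=|k|^2$ and $q_n=q+n^2$. The two fields

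$$
\big(ink\,q^{-1}\cos nz,\ \sin nz,\ 0\big)e^{ik\cdot y},\qquad (0,0,\sin nz)\,e^{ik\cdot y}
$$

span an invariant plane, on which $L$ has the matrix

$$
\begin{pmatrix}-Pq_n&PRq/q_n\\1&-q_n\end{pmatrix}.
$$

Its trace is negative and its determinant is $P(q/q_n)(q_n^3/q-R)$. Hence one eigenvalue is negative, and the other has the sign of $R-q_n^3/q$. For $n\ge2$ we have $q_n^3/q\ge27n^4/4\ge108$.

For $n=1$ we obtain (1.2). Differentiating the characteristic equation at $\sigma=0$ gives

$$
\frac{\partial\sigma}{\partial q}=-\frac{Pq\,\mathcal R'(q)}{(1+P)(1+q)^2},\tag{A.2}
$$

which is nonzero for $q\neq1/2$.

The remaining modes are of two kinds. The horizontal velocities $e\cos nz\,e^{ik\cdot y}$, with $e\perp k$ and $(k,n)\ne(0,0)$, have eigenvalue $-P(|k|^2+n^2)$. The temperatures $\sin nz$, with $n\ge1$, have eigenvalue $-n^2$.
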